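\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title{K-stability of general Fano weighted hypersurfaces with arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcO}{\mathcal O}

\begin{document}

\begin{abstract}
Under two numerical hypotheses, we show that a system of linear inequalities decides the K-stability of a general quasi-smooth Fano weighted hypersurface of any dimension and index.
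\end{abstract}
\maketitle

\section{Introduction}

A Fano orbifold carries a K\"ahler-Einstein metric exactly when it is K-polystable \cite{LXZ}. This condition is difficult to check, even when the orbifold is given by a single equation.

Let $X_d\subset\PP(a_0,\ldots,a_{n+1})$ be a hypersurface of dimension $n\geq 2$, given by a quasihomogeneous polynomial $f$ of degree $d$, where $a_0\leq\cdots\leq a_{n+1}<d$. We assume that it is \textit{quasi-smooth}, so that $f$ has an isolated singularity. We also assume that it is \textit{well-formed}, so that $-K_{X_d}\sim\mcO_{X_d}(I)$, and that the \textit{index}
$$
I=a_0+\cdots+a_{n+1}-d
$$
is positive. A K\"ahler-Einstein metric on $X_d$ gives a Sasaki-Einstein metric on the link of $f$. The Lichnerowicz bound $I\leq(n+1)a_0$ of \cite{GMSY} is necessary for its existence.

For surfaces the problem has been solved family by family. Johnson and Koll\'ar \cite{JK} treated most families of index one, and the last of them was settled in \cite{CPS}. In index two, Kim and Won \cite{KW} found K-unstable surfaces satisfying the Lichnerowicz bound. Kim, Viswanathan and Won \cite{KVW} then showed that the remaining families are K\"ahler-Einstein. Recently Jeong, Kim and Won \cite{JKW} dealt with all indices. These results rest on a list of the possible weights.

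In higher dimension there are results for special weights; see \cite{CFST}, \cite{JKPW} and the references there. A necessary and sufficient condition is known for equations of Fermat type.

\begin{theorem}[\cite{LST}]\label{theorem:LST}
If $f=x_0^{p_0}+\cdots+x_{n+1}^{p_{n+1}}$, then $X_d$ is K-polystable if and only if $I<(n+1)a_0$.
\end{theorem}

Sano and Tasin \cite{ST} studied the general members of the corresponding families, in which every weight divides $d$. In this paper we give a criterion that needs neither divisibility nor a classification. Put
$$
\kappa=(\kappa_0,\ldots,\kappa_{n+1}),\qquad \kappa_i=1-\frac{I}{(n+1)a_i}.
$$
Let $M$ be the set of exponent vectors of the monomials of degree $d$, and let $\mcC\subset\RR^{n+2}$ be the convex cone spanned by $M$. For a set of indices $J$, write $x_J=\prod_{j\in J}x_j$. We call a monomial \textit{thin} if it can be written as $x_Jy$, where $J\neq\emptyset$ and $\deg y\leq a_j$ for all $j\in J$. A thin monomial is thus nearly squarefree.

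\begin{theorem}[\textbf{Main Theorem}]\label{theorem:main}
Let $X_d$ be as above.
\begin{enumerate}
\item If $\kappa\notin\mcC$, then $X_d$ is K-unstable. If $\kappa$ is not in the interior of $\mcC$, then $X_d$ is not K-stable.
\item Suppose that $2I\leq(n+1)a_1$, and that
$$
\kappa=\sum_{m\in M}\lambda_m m\quad\text{with}\quad\lambda_m\geq0,\qquad\sum_{x^m\ \mathrm{thin}}\lambda_m<\kappa_1 .
$$
Then a general $X_d$ is K-semistable. It is K-stable if and only if $\kappa$ lies in the interior of $\mcC$.
\end{enumerate}
\end{theorem}

The first part is a standard computation, and the second is the new result. The bound on $I$ involves the \emph{second} smallest weight. It follows from the Lichnerowicz bound whenever $a_1\geq2a_0$, for instance when exactly one weight equals $1$.

\begin{corollary}\label{corollary:exact}
Suppose that $a_1\geq 2a_0$ and that no vertex of the convex hull of $M$ is thin. Then a general $X_d$ is K-semistable if and only if $\kappa\in\mcC$, and K-stable if and only if $\kappa$ lies in the interior of $\mcC$. The condition on the vertices holds if $d>a_{n+1}\big(1+\log_2(d+1)\big)$.
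\end{corollary}

The following table gives some examples. Its last column refers to a general member.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
No. & weights & degree & index & $\kappa$ in the interior of $\mcC$ & KE\\
\hline
1 & $(1,4,5,7)$ & $15$ & $2$ & yes & yes\\
2 & $(1,6,9,13)$ & $27$ & $2$ & no & no\\
3 & $(1,2,3,4,5)$ & $12$ & $3$ & yes & yes\\
4 & $(1,3,3,7,10)$ & $21$ & $3$ & no & no\\
5 & $(1,3,5,7,12,12)$ & $36$ & $4$ & yes & yes\\
6 & $(1,1,3,3,4)$ & $9$ & $3$ & yes & no\\
\hline
\end{tabular}
\end{center}
The first two rows are known from \cite{KVW} and \cite{KW}. The last row shows that the hypothesis $2I\leq(n+1)a_1$ cannot be dropped. It can be relaxed when some variables occur only through their powers.

\begin{theorem}\label{theorem:powers}
Let $e_0,\ldots,e_{n+1}$ be positive integers such that a general polynomial of degree $d$ in $x_0^{e_0},\ldots,x_{n+1}^{e_{n+1}}$ is quasi-smooth. Let $M'\subset M$ be its support, and let $a'$ be the second smallest of the numbers $e_ia_i$. Suppose that $2I\leq(n+1)a'$ and that $\kappa$ lies in the interior of the cone spanned by $M'$. Suppose also that $\kappa=\sum_{m\in M'}\lambda_mm$ with $\lambda_m\geq0$, where the thin monomials $x_Jy$ with $e_j=1$ for all $j\in J$ have total coefficient less than $1-\frac{I}{(n+1)a'}$. Then a very general such polynomial defines a K-polystable hypersurface.
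\end{theorem}

Taking $e_i=p_i$ recovers the existence part of Theorem \ref{theorem:LST}. Our existence results do not cover special members, and we do not decide the families in which the hypotheses fail.

The proof uses no flags or Zariski decompositions. By \cite{LXZ}, a destabilizing valuation gives a K-semistable degeneration of the ambient space. Differentiating with respect to the variables, and with respect to the coefficients of $f$, produces locally nilpotent derivations on this degeneration. K-semistability restricts their zeros so strongly that the monomials of lowest weight must be thin. A Wronskian estimate then gives a contradiction. The idea of differentiating along a generic parameter comes from \cite{EKL}, and the use of unipotent vector fields as an obstruction is in the spirit of Matsushima's theorem.

\section{Local and Global Results}

\subsection{Notations}
We work over $\CC$ with the following conventions.
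\begin{itemize}
\item A \textit{cone} is $Y=\Spec R$, where $R=\bigoplus_{k\geq0}R_k$ is a finitely generated normal domain with $R_0=\CC$. We assume that $\CC^*$ acts faithfully and that the canonical sheaf has a homogeneous generator $\Omega$.
\item A \textit{valuation} is a $\CC^*$-invariant divisorial valuation of $\CC(Y)$ with rational values. It may be negative on $R$. The grading itself gives a valuation $\deg$.
\item $\bar g\in\gr_vR$ is the initial form of $g\in R$.
\item For bases $\mathcal B_k$ of $R_k$ compatible with the filtration given by $v$, we put
$$
\sigma(v)=\dim Y\cdot\lim_{k\to\infty}\frac{1}{k\dim R_k}\sum_{g\in\mathcal B_k}v(g).
$$
\item $P=\CC[x_0,\ldots,x_{n+1}]$ is graded by $\deg x_i=a_i$, where $a_0\leq\cdots\leq a_{n+1}$. We write $\partial_i=\partial/\partial x_i$.
\item For a valuation $v$ on $P$ we put $w_i=v(x_i)$ and $w(m)=\sum m_iw_i$. We write $w(g)$ for the least $w(m)$ among the monomials $x^m$ of $g$.
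\end{itemize}
We always have $v(g)\geq w(g)$. If equality holds, then $\bar g$ is a polynomial in the $\bar x_i$.

\subsection{Results for derivations}
Let $v$ be a valuation on a cone of dimension $N$. The \textit{weight} of a derivation $D$ of $\CC(Y)$ is
$$
\wt_v(D)=\inf_{g\neq0}\big(v(Dg)-v(g)\big).
$$
If $D\neq0$ preserves $R$, it induces a nonzero derivation $\bar D$ of $\gr_vR$ of this weight.

Choose $z_1$ with $v(z_1)\neq0$, and units $z_2,\ldots,z_N$ of $\mcO_v$ whose residues are algebraically independent. Then
$$
\wt_v\Big(\sum\varphi_iz_i\frac{\partial}{\partial z_i}\Big)=\min_i v(\varphi_i).
$$
Dually, $v$ extends to differential forms so that the wedge products of the $dz_i/z_i$ form an orthonormal basis. We put $A(v)=v(\Omega)$. This is the log discrepancy when $v$ has a center on $Y$.

\begin{lemma}\label{lemma:forms}
The following statements hold.
\begin{enumerate}
\item The contraction of $\Omega$ with a $\CC$-derivation $D$ satisfies $v(\iota_D\Omega)=A(v)+\wt_v(D)$.
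\item The value of a form defined over a subfield $K$ depends only on $v|_K$.
\item If $\gr_vR$ is finitely generated and normal, then its canonical sheaf has a generator of weight $A(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is read off in the basis above. For the second, choose elements $z_i$ for $K$ and extend them to $\CC(Y)$. For the third, rescale $v$ to have integer values and consider the spectrum of the extended Rees algebra, with parameter $s$. Its central fiber is the prime divisor $s=0$. After multiplication by a power of $s$, the form $\Omega\wedge ds/s$ has a simple pole there and no other zero or pole. Its residue is the required generator.
\end{proof}

\subsection{Results for polynomial rings}
Let $v$ be a valuation on $P$, and let $\Lambda$ be the $\mcO_v$-module spanned by the $x_i\partial_i$. It contains every $\CC$-derivation $D$ of non-negative weight, since $D=\sum(Dx_i/x_i)x_i\partial_i$. By the theorem on elementary divisors, $\Lambda$ has an orthogonal basis $\xi_1,\ldots,\xi_{n+2}$ with
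\begin{equation}\label{eq:radii}
\wt_v(\xi_i)=-r_i,\qquad r_1\geq\cdots\geq r_{n+2}\geq0,\qquad A(v)=\sum w_i+\sum r_i .
\end{equation}
If $r_1=0$, then the filtration is stable under all $x_i\partial_i$, so $v$ is monomial.

\begin{lemma}\label{lemma:dominant}
Let $D$ be either an element of $\Lambda$, or a derivation of the field $\CC$ acting on the coefficients of polynomials. Then $\wt_v(D)\geq-r_1$. The initial forms of all such $D$ with $\wt_v(D)<-r_2$ are proportional over the fraction field of $\gr_vP$.
\end{lemma}

\begin{proof}
It suffices to write $D=\varphi\xi_1+D'$ with $\varphi\in\mcO_v$ and $\wt_v(D')\geq-r_2$. This is clear for $D\in\Lambda$.

In the second case, take $z_1$ to be a uniformizer. Let $D_0$ be the extension of $D|_{\CC}$ that kills all the $z_i$. The ring $\mcO_v$ is essentially \'etale over its intersection with $\CC(z_1,\ldots,z_{n+2})$. Hence $D_0$ preserves $\mcO_v$ and has non-negative weight. Now
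$$
D-D_0=-\sum\frac{D_0x_i}{x_i}\,x_i\partial_i\in\Lambda .\qedhere
$$
\end{proof}

In the second case of the lemma, $\bar D$ is $\CC$-linear as soon as $\wt_v(D)<0$.

\begin{lemma}\label{lemma:wronskian}
For every valuation $v$ on $P$ we have
$$
\sigma(v)\leq\sum\frac{w_i}{a_i}+\frac{1}{a_1}\sum r_i .
$$
\end{lemma}

\begin{proof}
Orthogonalize $x_1\partial_1,\ldots,x_{n+1}\partial_{n+1}$ in this order. We obtain derivations
$$
D_i=\partial_i+\sum_{1\leq j<i}\varphi_{ij}\partial_j
$$
with rational coefficients such that the $x_iD_i$ are orthogonal. Put $s_i=-\wt_v(x_iD_i)$. Since $D_ix_i=1$, we have $s_i\geq0$. The wedge product of the $x_iD_i$ lies in $\bigwedge^{n+1}\Lambda$, so $\sum s_i\leq\sum r_i$.

Let $V=P_k\oplus P_{k-1}\oplus\cdots\oplus P_{k-a_0+1}$. Its monomials $x_0^{\alpha_0}x^\alpha$ are indexed by the set $\Sigma$ of all $\alpha=(\alpha_1,\ldots,\alpha_{n+1})$ with $\sum_{i\geq1}a_i\alpha_i\leq k$. For any basis $\mathcal B$ of $V$, the determinant
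$$
W=\det(\partial^\alpha g)_{\alpha\in\Sigma,\ g\in\mathcal B}
$$
is a nonzero constant times $\prod_{\alpha\in\Sigma}x_0^{\alpha_0}$, because the matrix is triangular for the monomial basis.

The set $\Sigma$ is stable under deleting a factor of $\partial^\alpha$, and under replacing a factor $\partial_i$ by $\partial_j$ with $1\leq j<i$. So passing from the operators $\partial^\alpha$ to the ordered products $D^\alpha$ is a unipotent row operation. Expanding $W=\det(D^\alpha g)$ gives
$$
\sum_{g\in\mathcal B}v(g)\leq\sum_{\alpha\in\Sigma}\Big(\alpha_0w_0+\sum_{i\geq1}\alpha_i(w_i+s_i)\Big).
$$
The mean of $\alpha_i$ over $\Sigma$ is asymptotic to $k/((n+2)a_i)$. Hence $\sigma(v)\leq\sum w_i/a_i+\sum_{i\geq1}s_i/a_i$, and the claim follows.
\end{proof}

The next lemma lifts a valuation from a hypersurface to $P$, keeping the value of the equation as small as possible.

\begin{lemma}\label{lemma:lift}
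Let $R=P/(f)$ define a cone other than a coordinate hyperplane, where $\deg f=d$. Let $v_0$ be a valuation on $R$ such that $\gr_{v_0}R$ is finitely generated and normal. Then there is a valuation $v$ on $P$ with the following properties, where $t=v(f)$ and $F=\bar f$.
\begin{enumerate}
\item $\gr_vP/(F)=\gr_{v_0}R$, and $v(x_i)=v_0(x_i)$ for all $i$.
\item $A(v)=A(v_0)+t$ and $\sigma(v)=\sigma(v_0)+t/d$.
\item No derivation of $\gr_vP$ sends $F$ to $1$ and kills all the $\bar x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many homogeneous $y_a\in P$, including the $x_i$, whose images give generators of $\gr_{v_0}R$. Write $\gr_{v_0}R=\CC[Z]/(g_b)$, where $Z_a$ has the degree and the $v_0$-weight of $y_a$, and the finitely many $g_b$ are bihomogeneous. Lift each $g_b$ to a homogeneous relation $G_b$ of $R$ with initial form $g_b$. Choose homogeneous $h_b\in\CC[Z,T]$, where $\deg T=d$, such that
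$$
G_b(y)=f\,h_b(y,f).
$$

Give $T$ a rational weight $t$ such that every term of $Th_b$ has weight at least that of $g_b$, for all $b$. The surjection $\CC[Z,T]\to P$ then filters $P$. The associated graded ring is a quotient of the ring $P'$ defined by the initial forms of the $G_b-Th_b$. Since $P'/(T)=\gr_{v_0}R$, we have
$$
\dim P'_k\leq\sum_{j\geq0}\dim R_{k-jd}=\dim P_k .
$$
Thus $P'=\gr P$, and $T$ is not a zero divisor. It follows that $P'$ is a normal domain, so the filtration is given by a valuation $v$ satisfying (1). The formula for $\sigma(v)$ follows from the bigraded Hilbert series. The formula for $A(v)$ follows from Lemma \ref{lemma:forms}(3) by taking the residue along $F=0$.

Keep the $G_b$ fixed, but allow the $h_b$ to vary, and allow the $y_a$ other than the $x_i$ to vary modulo $f$. Every admissible $t$ satisfies $t\geq w(f)$. For each choice of the data, the least admissible $t$ lies in a fixed discrete subgroup of $\QQ$. So we may choose the data with $t$ minimal.

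Suppose that a derivation $D$ as in (3) exists. We may take it bihomogeneous. It has degree $-d$, so it is locally nilpotent, and therefore $\gr_vP=(\ker D)[F]$. Modify the $y_a$ modulo $f$ so that their initial forms lie in $\ker D\cong\gr_{v_0}R$; the $x_i$ need no modification. Then $g_b(\bar y)=0$, so $v(G_b(y))$ exceeds the weight of $g_b$. We can now choose $h_b$ so that all terms of $Th_b$ have strictly larger weight than $g_b$. This contradicts the minimality of $t$.
\end{proof}

\section{K-stability}

\subsection{Valuative criterion and stability threshold}
Let $Y=\Spec R$ be a cone. Let $B=\sum b_j\dv(g_j)$, where the $g_j$ are homogeneous and the $b_j$ are non-negative rational numbers, and suppose that $(Y,B)$ is klt. Put
$$
\beta(v)=A(v)-\sum b_jv(g_j)-\rho\,\sigma(v),
$$
where the \textit{constant} $\rho>0$ of the pair is determined by $\beta(\deg)=0$.

The quotient of $(Y,B)$ by $\CC^*$ is a log Fano pair, whose boundary includes the branch divisor. By the K-stability of $(Y,B)$ we mean that of this quotient. Up to scaling and adding a multiple of $\deg$, a valuation not proportional to $\deg$ comes from a prime divisor over the quotient, and $\beta$ is then the usual $\beta$-invariant. We use the following known results.

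\begin{theorem}\label{theorem:known}
Let $(Y,B)$ be as above.
\begin{enumerate}
\item \textup{(\cite{Fuj}, \cite{Li}, \cite{BX})} The pair is K-semistable if and only if $\beta\geq0$. It is K-stable if and only if $\beta(v)>0$ for all $v$ not proportional to $\deg$.
\item \textup{(\cite[Theorem 4.1]{BX}, \cite[Lemma 3.1]{LWX})} Suppose that the pair is K-semistable and $\beta(v)=0$. Then $\gr_vR$ is finitely generated and normal, and the pair $\big(\Spec\gr_vR,\sum b_j\dv(\bar g_j)\big)$ is klt and K-semistable with the same constant.
\item \textup{(\cite[Theorems 1.2 and 1.8]{LXZ})} Suppose that the pair is K-unstable, with stability threshold $\delta<1$. Then there are a valuation $v\geq0$ on $R$ with $\beta(v)<0$, a homogeneous $g$ with $v(g)=0$, and $b\in\QQ_{>0}$ with the following property. The pair $(Y,B+b\dv(g))$ is K-semistable with constant $\delta\rho$, and its $\beta$-invariant vanishes at $v$.
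\end{enumerate}
\end{theorem}

In (2), the cited results give a special test configuration of the quotient with K-semistable central fiber. The spectrum of the extended Rees algebra of $v$ is a cone over it, and this cone is plt along its central fiber. This gives the statement for the whole ring $\gr_vR$.

\subsection{Locally nilpotent derivations}
Let $D\neq0$ be a homogeneous locally nilpotent derivation of $R$, and let $K$ be the fraction field of its kernel. If $D^2y=0\neq Dy$, then $R\subset K[y]$. Let $\deg_D$ denote the degree in $y$. Then $-\deg_D$ is a valuation, and we put
$$
\mu(D)=-\sigma(-\deg_D).
$$
We write $Z(D)$ for the divisor of zeros of the vector field $D$.

\begin{lemma}\label{lemma:rate}
If a nonzero derivation $D'$ of $R$ of degree $-a<0$ is proportional to $D$, then $\mu(D)\leq1/a$.
\end{lemma}

\begin{proof}
The derivation $D'$ is locally nilpotent and has the same kernel as $D$, so $\deg_{D'}=\deg_D$. Consider the map $(D')^l\colon R_k\to R_{k-la}$. It shows that a compatible basis of $R_k$ has at most $\dim R_{k-la}$ elements with $\deg_D\geq l$. Now sum over $l\geq1$.
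\end{proof}

\begin{lemma}\label{lemma:LND}
Let $(Y,c\dv(F)+B)$ be K-semistable with constant $\rho$, and suppose that $D$ kills the equations $g_j$ of $B$.
\begin{enumerate}
\item We have $\rho\,\mu(D)\geq1-c\deg_DF$.
\item Suppose that $D^2F=0\neq DF$. Let $E$ be a component of multiplicity $e>0$ of the effective divisor $\dv(DF)-Z(D)$. Then
$$
e\big(1-\rho\,\mu(D)\big)\leq1-\ord_E(B)-\rho\,\sigma(\ord_E).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\Omega$ is invariant under the additive group generated by $D$. Hence $\Omega=dy\wedge\omega$, where $\omega$ is defined over $K$. By Lemma \ref{lemma:forms}, every valuation $u$ satisfies
\begin{equation}\label{eq:discrepancy}
A(u)=u(\omega)-\wt_u(\partial/\partial y),
\end{equation}
and $u(\omega)$ depends only on $u|_K$. In particular $A(-\deg_D)=-1$, and (1) is the inequality $\beta(-\deg_D)\geq0$.

For (2) take $y=F$, so that $\partial/\partial F=D/DF$. Let $z$ be a local equation of $E$. At the generic point of $E$ we have $\partial/\partial F=z^{-e}\xi$, where $\xi$ is a vector field without zeros. The field $\xi$ kills $DF$, which vanishes along $E$, so $\xi$ is tangent to $E$. Thus $\wt_{\ord_E}(\partial/\partial F)=-e$.

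Define a valuation $u$ on $K(F)$ by
$$
u\Big(\sum k_jF^j\Big)=\min_j\ord_E(k_j).
$$
It agrees with $\ord_E$ on $K$, and $u(F)=0=\wt_u(\partial/\partial F)$. By \eqref{eq:discrepancy} we have $A(u)=1-e$. Since $\ord_E(F)\geq0$, Taylor's formula gives
$$
u(g)=\min_j\ord_E\big((\partial/\partial F)^jg\big)\geq\ord_E(g)-e\deg_D(g)
$$
for $g\in R$. Using bases compatible with both $\ord_E$ and $\deg_D$, we obtain $\sigma(u)\geq\sigma(\ord_E)-e\mu(D)$. The claim now follows from $\beta(u)\geq0$.
\end{proof}

\section{Proof of Main Theorem}

\subsection{The obstruction}\label{subsection:obstruction}
Put $\rho=I/(n+1)$ and $c=1-\rho/d$, and write $a=(a_0,\ldots,a_{n+1})$. A vector $w\in\ZZ^{n+2}$ defines a test configuration of $X_d$, whose central fiber is given by the part $f_w$ of $f$ of least $w$-weight. Its Donaldson-Futaki invariant is computed from the Hilbert series, as in \cite{CS}. It is a positive multiple of
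\begin{equation}\label{eq:DF}
\sum w_i-w(f)-\rho\Big(\sum\frac{w_i}{a_i}-\frac{w(f)}{d}\Big)=\sum\kappa_iw_i-c\,w(f).
\end{equation}

If $\kappa_0<0$, then $w=(1,0,\ldots,0)$ destabilizes $X_d$. So assume that $\kappa_0\geq0$, which gives $c>0$. If $\kappa\notin\mcC$, choose $w$ non-negative on $\mcC$ and negative on $\kappa$. Then \eqref{eq:DF} is negative.

If $\kappa$ is not an interior point of $\mcC$, we find in the same way a vector $w$, not proportional to $a$, for which \eqref{eq:DF} is non-positive. Suppose that $X_d$ is K-stable. Then $\CC^*$ acts trivially on the reduced central fiber. This forces $f_w$ to be a multiple of some $x_j^k$ with $k\geq2$. It also forces $w$ to be obtained from a multiple of $a$ by lowering the $j$th entry. In that case \eqref{eq:DF} is a positive multiple of $ck-\kappa_j=k-1$, which is a contradiction. This proves Theorem \ref{theorem:main}(1).

\subsection{The existence result}
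We prove a statement for pairs that implies both Theorem \ref{theorem:main}(2) and Theorem \ref{theorem:powers}. In this subsection $M$ is any set of exponent vectors of degree $d$, and weights equal to $d$ are allowed. Let
$$
f=\sum_{m\in M}c_mx^m,
$$
where the $c_m$ are algebraically independent over $\QQ$, and let $Y$ be the hypersurface $f=0$ in $\CC^{n+2}$. Let $B=\sum b_i\dv(x_i)$ with rational $0\leq b_i<1$. We assume that $Y$ is not a coordinate hyperplane and that $(Y,B|_Y)$ is klt. The constant of this pair is
$$
\rho=\frac{1}{n+1}\Big(\sum(1-b_i)a_i-d\Big).
$$
We put
$$
\kappa_i=1-b_i-\frac{\rho}{a_i},\qquad c=1-\frac{\rho}{d},\qquad\theta=1-\frac{\rho}{a_1}.
$$
Note that $\sum\kappa_ia_i=cd$. We call a monomial \textit{$B$-thin} if it equals $x_Jy$, where $J\neq\emptyset$, and where $\deg y\leq a_j$ and $b_j<\frac12$ for all $j\in J$.

\begin{proposition}\label{proposition:pairs}
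Suppose that $\theta\geq\frac12$ and that $\kappa=\sum_{m\in M}\lambda_mm$ with $\lambda_m\geq0$. Suppose that the total coefficient $\ell$ of the $B$-thin monomials is less than $\theta$. Then $(Y,B|_Y)$ is K-semistable. If $\kappa$ lies in the interior of the cone spanned by $M$, then $(Y,B|_Y)$ is K-stable.
\end{proposition}

We prove this in four steps. Taking degrees gives $\sum\lambda_m=c$. For rational $\tau\in[0,1]$ put
$$
B_\tau=B+\tau c\dv(f)+(1-\tau)\sum\kappa_i\dv(x_i).
$$
The pair $(\CC^{n+2},B_0)$ is klt, and so is $(\CC^{n+2},B_1)$ by inversion of adjunction. Hence all the pairs $(\CC^{n+2},B_\tau)$ are klt. They all have constant $\rho$, and we denote their $\beta$-invariants by $\beta_\tau$.

For a valuation $v$ on $P$, write $t=v(f)$ and $F=\bar f$. We call $v$ \textit{critical} if $\gr_vP$ is finitely generated and normal, and the following conditions hold.
\begin{enumerate}
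\item[(a)] Some pair $(\Spec\gr_vP,\ c'\dv(F)+B')$ is K-semistable with constant $\rho'\leq\rho$. Here $B'$ is the sum of $\sum b_i\dv(\bar x_i)$ and a non-negative combination of divisors of homogeneous polynomials in the $\bar x_i$.
\item[(b)] No derivation of $\gr_vP$ sends $F$ to $1$ and kills all the $\bar x_i$.
\end{enumerate}

\begin{lemma}\label{lemma:thin}
For every valuation $v$ on $P$ and every $m\in M$ we have $t-w(m)\leq r_1$. If $v$ is critical and $t-w(m)>r_2$, then $x^m$ is $B$-thin.
\end{lemma}

\begin{proof}
Choose a derivation $\delta_m$ of $\CC$ that sends $c_m$ to $1$ and kills the other coefficients of $f$. Then $\delta_mf=x^m$, so Lemma \ref{lemma:dominant} gives
$$
-r_1\leq\wt_v(\delta_m)\leq w(m)-t .
$$
This is the first claim. Now assume that $v$ is critical and that $t-w(m)>r_2$. In particular $r_1>r_2\geq0$.

The Euler field has weight zero, so some $x_i\partial_i$ with $i\geq1$ has weight $-r_1$. Let $D$ be its initial form. It has degree zero and negative weight, so it is locally nilpotent. It kills all the $\bar x_j$, and hence the equations of $B'$. Since $D=\bar x_i\bar\partial_i$, Lemma \ref{lemma:rate} gives
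\begin{equation}\label{eq:half}
\rho'\mu(D)\leq\frac{\rho}{a_1}\leq\frac12 .
\end{equation}
By Lemma \ref{lemma:LND}(1) we must have $DF\neq0$. Thus $DF$ is the initial form of $x_i\partial_if$, and
$$
v(x_i\partial_if)=t-r_1\leq w(f)\leq w(x_i\partial_if).
$$
So $DF$ is a polynomial in the $\bar x_j$, and $D^2F=0$.

Put $G=\dv(DF)-Z(D)$. If $G=0$, then $D/DF$ is a regular derivation by normality, contrary to (b). Hence $G\neq0$.

By Lemma \ref{lemma:dominant}, the derivation $\bar\delta_m$ is proportional to $D$. Therefore $\bar\delta_mF\neq0$, which means that $\bar\delta_mF=\bar x^m$. It follows that
\begin{equation}\label{eq:zeros}
Z(\bar\delta_m)=\dv(\bar x^m)-G .
\end{equation}
Let $J$ be the set of indices $j$ such that $m_j>0$ and $\bar x_j$ vanishes on some component of $G$. By \eqref{eq:zeros}, the function $\bar x_J$ vanishes on every component of $G$. In particular $J\neq\emptyset$.

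Let $E$ be a component of $G$ of multiplicity $e$, and suppose that $\bar x_j$ vanishes on $E$. Filtering by the powers of $\bar x_j$ shows that $\sigma(\ord_E)\geq1/a_j$. By Lemma \ref{lemma:LND}(2) and \eqref{eq:half},
$$
\frac e2\leq e\big(1-\rho'\mu(D)\big)\leq1-b_j-\frac{\rho'}{a_j}.
$$
Hence $e=1$, $b_j<\frac12$ and $\mu(D)\geq1/a_j$.

So $G$ is reduced, and $G\leq\dv(\bar x_J)$. Write $x^m=x_Jy$. By \eqref{eq:zeros}, the derivation $\bar\delta_m/\bar y$ is regular. It has degree $-\deg y$, so Lemma \ref{lemma:rate} gives $\mu(D)\deg y\leq1$. Thus $\deg y\leq a_j$ for every $j\in J$.
\end{proof}

\begin{lemma}\label{lemma:positive}
If $v$ is critical, then $\beta_\tau(v)\geq0$. The inequality is strict unless $v$ is monomial.
\end{lemma}

\begin{proof}
By \eqref{eq:radii} and Lemma \ref{lemma:wronskian},
\begin{equation}\label{eq:lower}
\beta_\tau(v)\geq\theta\sum r_i+\tau\Big(\sum\kappa_iw_i-ct\Big)=\theta\sum r_i-\tau\sum_m\lambda_m\big(t-w(m)\big).
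\end{equation}
By Lemma \ref{lemma:thin}, the last sum is at most the non-negative number $\ell r_1+(c-\ell)r_2$. Therefore
$$
\beta_\tau(v)\geq(\theta-\ell)(r_1-r_2)+(2\theta-c)r_2 .
$$
Both coefficients are positive, so the right-hand side is non-negative and vanishes only if $r_1=0$.
\end{proof}

\begin{lemma}\label{lemma:ambient}
The pair $(\CC^{n+2},B_1)$ is K-semistable.
\end{lemma}

\begin{proof}
Suppose not. Since $\beta_\tau$ is affine in $\tau$, the pair $(\CC^{n+2},B_\tau)$ is K-unstable for some rational $\tau<1$. Take $v$ and $g$ from Theorem \ref{theorem:known}(3), so that $\beta_\tau(v)<0$. Since $v\geq0$ and $v(g)=0$, we have $v(g)=w(g)$. By Theorem \ref{theorem:known}(2), condition (a) holds with $c'=\tau c$.

Suppose that a derivation $D$ violates (b). We may take it homogeneous of degree $-d$. Lemmas \ref{lemma:rate} and \ref{lemma:LND}(1) then give
$$
1-\tau c\leq\rho'\mu(D)\leq\frac{\rho}{d}=1-c .
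$$
This is impossible, because $d\geq a_1\geq2\rho$ gives $c>0$. So $v$ is critical, which contradicts Lemma \ref{lemma:positive}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:pairs}]
Suppose that $(Y,B|_Y)$ is not K-stable. By Theorem \ref{theorem:known} there is a valuation $v_0$ on $Y$, not proportional to $\deg$, such that $\beta(v_0)\leq0$ and its associated graded ring is finitely generated and normal. If the pair is K-unstable, we can take $\beta(v_0)<0$.

Let $v$ be the lift given by Lemma \ref{lemma:lift}. Then
$$
\beta_1(v)=\beta(v_0)+t\Big(1-c-\frac{\rho}{d}\Big)=\beta(v_0).
$$
By Lemma \ref{lemma:ambient} this number is zero. In particular $(Y,B|_Y)$ is K-semistable.

By Theorem \ref{theorem:known}(2) and Lemma \ref{lemma:lift}(3), the valuation $v$ is critical. By Lemma \ref{lemma:positive} it is monomial, so $t=w(f)$. The linear function $w-(t/d)a$ is non-negative on $M$, and by \eqref{eq:lower} it is non-positive on $\kappa$. It is nonzero, since $v_0$ is not proportional to $\deg$. Hence $\kappa$ is not an interior point of the cone spanned by $M$.
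\end{proof}

\begin{proof}[Proof of Main Theorem]
Part (1) was proved in Subsection \ref{subsection:obstruction}. For part (2), a polynomial with algebraically independent coefficients is quasi-smooth, and its cone is klt because $I>0$. Apply Proposition \ref{proposition:pairs} to it with $B=0$. K-semistability and K-stability are Zariski open in families by \cite{BLX} and \cite{LXZ}, so the conclusion holds for a general member.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:exact}]
If $\kappa\in\mcC$, then $\kappa_0\geq0$, and so $2I\leq2(n+1)a_0\leq(n+1)a_1$. Moreover $\kappa$ is a non-negative combination of vertices, so the Main Theorem applies.

For the last claim, let $x^m=x_Jy$ be thin. Then $|J|\geq d/a_{n+1}-1$, so $2^{|J|}>d+1$. Hence two distinct subsets of $J$ have the same total weight. If $\epsilon$ is the difference of their indicator vectors, then $m\pm\epsilon\in M$. So $m$ is not a vertex.
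\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:powers}]
Take the coefficients algebraically independent. The quotient of the cone by $\prod\mu_{e_i}$ is a hypersurface in the variables $x_i^{e_i}$, which have weights $e_ia_i$. The quotient map is crepant for the boundary with $b_i=1-1/e_i$.

In passing to the quotient, $\rho$ is unchanged, while the $i$th entries of $\kappa$ and of the exponent vectors are divided by $e_i$. We have $b_j<\frac12$ only when $e_j=1$. After reordering the weights and removing their common factor, Proposition \ref{proposition:pairs} shows that the quotient pair is K-stable. K-polystability is preserved by finite crepant Galois covers \cite[Theorem 1.2]{LZ}.
\end{proof}

\subsection{The examples in the table}
For No.~1, No.~3 and No.~5, the vector $\kappa$ is a combination, with positive coefficients, of the exponents of the following monomials:
\begin{gather*}
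x_0^{15},\ x_1^2x_3,\ x_2^3,\ x_3^2x_0;\qquad
x_0^{12},\ x_1^6,\ x_2^4,\ x_3^3,\ x_4^2x_1;\\
x_0^{36},\ x_1^{12},\ x_2^3x_3^3,\ x_3^5x_0,\ x_4^3,\ x_5^3 .
\end{gather*}
In each list the exponent vectors are linearly independent. The mixed monomials have coefficients $\frac5{12}$ and $\frac{41}{168}$ in the first list, $\frac{17}{40}$ in the second, and $\frac7{25}$ and $\frac8{875}$ in the third. The only thin monomial is $x_1^2x_3$ in No.~1, and $\frac5{12}<\kappa_1=\frac56$. So the general members are K-stable.

For No.~2 and No.~4, take $w=(2,0,\ldots,0,-1)$. It is non-negative on $M$. Its value on $\kappa$ is $\frac23-\frac{37}{39}$ and $\frac12-\frac{37}{40}$, respectively. So all members are K-unstable.

For No.~6 we have $\kappa=(\frac14,\frac14,\frac34,\frac34,\frac{13}{16})$. This is a positive combination of the exponents of $x_0^9$, $x_1^9$, $x_2^3$, $x_3^3$, $x_4^2x_0$ and $x_4^2x_1$, none of which is thin. However, a linear change of $x_0$ and $x_1$ removes $x_4^2x_1$ from any equation. For $w=(4,1,0,0,-2)$ we then have $w(f)\geq0$, and \eqref{eq:DF} is at most $\frac54-\frac{13}8<0$. So all members are K-unstable.

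\end{document}
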